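# Time-space crystalline structures in six dimensions and beyond: exact construction and speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven particle in three-dimensional space can behave as if it hopped on a six-dimensional lattice. Here we show that six is a critical dimension. At fixed time-averaged curvature of the potential, every periodic finite-range tight-binding model in up to six dimensions can be realized, to any chosen accuracy, on a lattice that is infinite in all directions. The sites are localized wave packets whose span is exactly invariant under one period of the drive. Every higher dimension can also be reached, with a hopping time that grows only as $\ln L$ for a lattice of linear size $L$. We prove that this logarithm cannot be removed. As an example, we obtain an inseparable six-dimensional quantum Hall insulator with third Chern number $\pm1$ and vanishing first and second Chern numbers.

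---

The sites of an ordinary crystal are distinguished by where they are. The sites of a time crystalline structure are moving wave packets, distinguished by when they reach a detector. Such order can arise spontaneously, but it can also be imposed by a periodic drive [1–3]. Žlabys, Fan, Anisimovas and Sacha combined the two kinds of order into *time-space crystals* (TSC) [4]. In a resonantly shaken three-dimensional (3D) optical lattice they found a 6D lattice and a 6D quantum Hall effect (QHE). Their model rests on the secular approximation, is finite along the three temporal directions, and separates into three 2D ribbons.

Later work went in several directions. A separable 8D model was obtained by adding four pump phases to a 4D TSC [5]. Arbitrary finite graphs were proposed by coupling wave packets where they meet on a resonant orbit [6]. There the hopping time must exceed the round-trip time, which at fixed driving frequency is proportional to the number of sites. In driven oscillators one can engineer phase-space lattices [7], general Hamiltonians order by order in the drive [8], and unitary operations on a truncated Fock space [9]. These works leave open how many dimensions a driven particle can support as the lattice grows, and how fast it can then hop.

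In this letter we answer both questions for a particle without internal states in $d$ spatial dimensions. We construct TSCs of any dimension $D$, with arbitrary periodic hopping and without a secular approximation. For $D\le 2d$ the lattice is infinite and the drive is fixed. For $D>2d$ the hopping time is logarithmic in the lattice size, and we prove a lower bound of the same order. Proofs are given in the Supplemental Material (SM).

***2D time-space crystals.***—We set $\hbar$ and the mass to one and consider

$$H(t)=\frac{p^2}{2}+V(x,t),\qquad V(x,t+T)=V(x,t),\tag{1}$$

with $x\in\mathbb R^d$. Any process can be accelerated by rescaling the potential, so its strength must be fixed. Let $\Lambda(t)=\sup_x\|\nabla^2V(x,t)\|$ be the largest curvature at time $t$. We require

$$\frac1T\int_0^T\Lambda(t)\,dt\le\Omega^2 .\tag{2}$$

For an optical lattice, shaken or not, this limits the mean light intensity, and $\Omega$ is the oscillation frequency at the bottom of a well. Kicks are allowed. A kick $e^{-if(x)}$ contributes its *weight* $\sup_x\|\nabla^2f\|$ to the integral. We use units with $\Omega=1$, and define the *width* $\sigma$ of a state by $\sigma^2=\sum_j(\operatorname{Var}x_j+\operatorname{Var}p_j)$.

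For $d=1$ we take as Wannier states

$$w_{m,\alpha}(x)=e^{2\pi i\alpha x}g(x-4m),\qquad m,\alpha\in\mathbb Z,\tag{3}$$

where $g(x)=\cos(\pi x/2)$ for $|x|\le1$ and $g=0$ elsewhere. Windows of this kind are standard in Gabor analysis [10]. The states are orthonormal and have $\sigma^2<2.6$. The index $m$ is spatial. Packets with equal $m$ share a cell but differ in velocity, so on release they reach a detector at different times. Thus $\alpha$ plays the role of the temporal index, although the packets do not follow one common orbit as they do in Ref. [4].

The operator $e^{2\pi ix}$ raises $\alpha$ by one and $e^{-4ip}$ raises $m$ by one. A pulse of an optical lattice therefore produces temporal hopping. For spatial hopping we use a harmonic trap whose curvature is switched between $+1$ and $-1$. Inverting the trap for a time $\rho$, between two eighths of an oscillation, gives a unitary operator $R$ with

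$$R^\dagger xR=e^{\rho}p .\tag{4}$$

A pulse applied between $R$ and $R^{-1}$ then acts as a function of momentum. Two pulses per period yield, up to a sign,

$$U(T)=\exp[-2i\delta(\cos2\pi x+\cos4p)] .$$

On the span of the states (3), this is exactly the evolution on an infinite square lattice with hopping rate $J=\delta/T$. This simplest case is a phase-space crystal of the known kicked-oscillator type [7].

***6D time-space crystals.***—In $d$ dimensions we use products of the states (3), labeled by $m,\alpha\in\mathbb Z^d$. The target is a general model on $\mathbb Z^D$,

$$h=\sum_n\epsilon(n)|n\rangle\langle n|+\sum_{r\in S}\sum_n\big[c_r(n)|n+r\rangle\langle n|+\text{h.c.}\big].\tag{5}$$

Here $S$ is a finite set of nonzero hopping vectors, containing at most one of each pair $\pm r$. The coefficients satisfy $|\epsilon|,|c_r|\le1$ and depend only on $n_1$ modulo an integer $q$. After rescaling, every periodic finite-range model takes this form when the $q$ orbitals of its unit cell are placed in a row along the first axis.

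For $D=2d$ we identify $n$ with $(m,\alpha)$. Every amplitude $c_r(n)$ is the mean of two pure phases. Hopping with a site-dependent pure phase is gauge equivalent to uniform hopping, and the gauge transformation is itself a kick. Each hopping vector therefore needs at most two passages through $R$ and $R^{-1}$, however it couples the spatial and temporal directions. Each of these operations maps the span of the packets exactly onto itself.

***Time-space crystals beyond six dimensions.***—For $D>2d$ we keep $d$ temporal directions and distribute the other $D-d$ among the spatial axes. Directions that share an axis are combined as

$$m_j=n_{j,0}+Ln_{j,1}+L^2n_{j,2}+\dots,\tag{6}$$

as in photonic frequency lattices [11]. The result is a $D$-dimensional lattice with helical boundary conditions. It is infinite in $2d$ directions and has circumference $L$ in the others.

Hops now cover distances of order $L^\kappa$, where $\kappa=\max(0,\lceil D/d\rceil-2)$. By Eq. (4), a hop over a distance $a$ needs only a lattice pulse of unit wave number and a time $2\ln a+O(1)$. Squeezing has been used to amplify other couplings in a similar way [12].

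Let $|r|=\sum_\mu|r_\mu|$ and $Q=1+2\sum_{r\in S}e^{|r|}$.

**Result 1.** *Let $0<\delta\le1/(4Q)$. If $D>2d$, let $L>\max_{r\in S}|r|$ be a multiple of $q$. There is a drive obeying Eq. (2) that leaves the span of the packets exactly invariant after each period and acts on it as*

$$U(T)=\pm e^{-i\delta h_F},\qquad\|h_F-h\|\le2Q^2\delta .\tag{7}$$

*The Floquet Hamiltonian $h_F$ has the periodicity of $h$ and exponentially decaying hopping amplitudes that do not depend on $L$. It acts on all of $\mathbb Z^D$ if $D\le2d$, and on the helical lattice otherwise. The period satisfies*

$$T\le C+4|S|\,\kappa\ln L,\tag{8}$$

*where $C$ depends only on $S$ and $d$.*

The particle never leaks out of the lattice, however long the drive acts. The small correction $h_F-h$ is merely additional hopping within it. For the nearest-neighbor hypercubic lattice there is a drive with no correction at all.

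***Speed limit in time-space crystals.***—Under Eq. (2) a wave packet can spread at most exponentially, as in the usual Ehrenfest-time estimate [13]. Neighboring sites must therefore lie within an exponential distance of each other in phase space. On the other hand, orthogonal packets need room [14]. Together these facts give a bound for arbitrary potentials and arbitrary choices of Wannier states.

**Result 2.** *Let $U$ be the evolution over a time $\tau$ on which the mean curvature obeys Eq. (2). Let $\{w_i\}$ and $\{w_i'\}$ be two orthonormal families of $N$ states of width at most $\sigma$, with $|\langle w_i'|U|w_i\rangle|\ge\eta>0$ for all $i$. Link $i$ and $j$ whenever $|\langle w_j'|U|w_i\rangle|\ge\eta$. If every index can be reached from $i=1$ through at most $\ell\ge1$ links, then*

$$\tau\ \ge\ \ln\frac{\eta^2N^{1/d}}{34\,\sigma^2\ell^2}.\tag{9}$$

The two families may differ, which covers moving Wannier states.

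To compare the two results, take a model whose hopping graph is connected. Let $h_{\min}$ be its smallest nonzero hopping amplitude in modulus. Fix $\sigma^2\ge2.6d$ and $\delta\le h_{\min}/(2Q^2)$. We say that a drive *performs a step* on a block of side $L$ if its amplitudes between orthonormal packets of width at most $\sigma$ agree with those of $1-i\delta h$ to within $\delta h_{\min}/2$, up to a common phase. The ideal evolution $e^{-i\delta h}$ meets this tolerance. The shortest time for a step obeys

$$\Omega T_{\min}(L)=\begin{cases}O(1),&D\le2d,\\[2pt] \Theta(\ln L),&D>2d.\end{cases}\tag{10}$$

In 3D space, an infinite 6D lattice of uniformly localized packets is therefore possible and an infinite 7D one is not. Beyond six dimensions, the best hopping rate among drives whose period resolves single hops is of order $\Omega/\ln L$. For the hypercubic lattice with $D>2d$ we obtain

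$$\Big(\frac Dd-2\Big)\ln L-C\ \le\ \Omega T_{\min}\ \le\ 2\kappa\ln L+C,\tag{11}$$

with $C$ independent of $L$. When $d$ divides $D$, the two slopes differ by a factor of two.

The same argument explains the form of our drive. A fixed drive with bounded force, such as a shaken optical lattice, supports at most $d$ infinite directions. A static harmonic trap with a bounded driving force needs a time of order at least $L^{D/2d-1}$ per step when $D>2d$.

***Quantum Hall effect in six and more dimensions.***—For $D=2s$, consider the Wilson–Dirac model [15]

$$h(k)\propto\sum_{\mu=1}^{D}\Gamma_\mu\sin k_\mu+\Gamma_0\Big[\sum_{\mu=1}^{D}(1-\cos k_\mu)-1\Big],\tag{12}$$

where $\Gamma_0,\dots,\Gamma_D$ are anticommuting Hermitian $2^s\times2^s$ matrices that square to one. It is gapped, its $s$th Chern number is $\nu_s=\pm1$, and all lower Chern numbers vanish. By Eq. (7), $h_F$ has the same invariants for small $\delta$.

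For $d=3$ and $D=6$ this gives a TSC that is infinite in all six directions and has $\nu_3=\pm1$, the invariant behind the third-order Hall response [16]. No product band of Ref. [4] has these invariants, since there $\nu_3$ is a product of three first Chern numbers. For $D=8,10,\dots$ we obtain the higher analogs at the optimal logarithmic cost, with every direction a lattice direction rather than a pump parameter.

To conclude, $2d$ is the largest dimension that a driven particle supports at a size-independent hopping rate, and every periodic finite-range model is available in that dimension. Higher dimensions cost exactly one logarithm.

These are statements about ideal single-particle dynamics. Exact invariance requires instantaneous, site-resolved kicks, and the trap must be harmonic over a region that grows as a power of $L$. We have not analyzed noise or interactions. The bound does not cover internal states, hard walls, or frequency lattices whose sites are photon numbers of the drive [17]. The exact slope in Eq. (11) remains open.

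---

# Supplemental Material

In this Supplemental Material we:

- construct the wave packets and the elementary operations;
- assemble the drive and derive its Floquet Hamiltonian (Result 1);
- prove the speed limit (Result 2) and its consequences;
- determine the Chern numbers of the example.

## I. Wave packets and elementary operations

Write $g(x)=\prod_jg(x_j)$ and $w_{m,\alpha}=e^{2\pi i\alpha\cdot x}g(x-4m)$. Packets with different $m$ have disjoint supports. In one dimension $g(x)^2+g(x-1)^2=1$ on $[0,1]$, so

$$\int e^{2\pi i\alpha x}g(x)^2dx=\int_0^1e^{2\pi i\alpha x}dx=\delta_{\alpha,0}.$$

The packets are therefore orthonormal. On each axis $\operatorname{Var}x=1/3-2/\pi^2$ and $\operatorname{Var}p=\pi^2/4$, whence $\sigma^2<2.6d$. We denote their closed span by $\mathcal W$. For $a,b\in\mathbb Z^d$,

$$e^{-4ia\cdot p}w_{m,\alpha}=w_{m+a,\alpha},\qquad e^{2\pi ib\cdot x}w_{m,\alpha}=w_{m,\alpha+b}.\tag{S1}$$

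Fix a smooth real function $\xi$ that equals one on $[-1,1]^d$ and is supported in $(-2,2)^d$. For a bounded function $\varphi$ on $\mathbb Z^d$, put

$$F[\varphi](x)=\sum_m\varphi(m)\,\xi(x-4m).$$

This function equals $\varphi(m)$ on the support of $w_{m,\alpha}$. It and its first two derivatives are bounded by a constant times $\sup|\varphi|$.

Let $O(t)=e^{-it(p^2+x^2)/2}$ and $I(t)=e^{-it(p^2-x^2)/2}$. In the Heisenberg picture, $O(\pi/4)$ maps $x$ to $(x+p)/\sqrt2$ and maps $(x+p)/\sqrt2$ to $p$. The operator $I(\rho)$ multiplies $x+p$ by $e^\rho$. Hence

$$R=O(\pi/4)\,I(\rho)\,O(\pi/4)$$

satisfies Eq. (4). Since $I(-\rho)=O(-\pi/2)I(\rho)O(\pi/2)$ and $O(2\pi)=(-1)^d$,

$$R^{-1}=(-1)^d\,O(5\pi/4)\,I(\rho)\,O(\pi/4).$$

The inverse is thus also a forward evolution. For any real $f$,

$$R^{-1}e^{-if(x)}R=e^{-if(e^\rho p)} .\tag{S2}$$

Up to a sign, this operation takes a time $2\pi+2\rho$, during which $\Lambda=1$ apart from the kick. Choosing $e^\rho=4\|a\|$, with the Euclidean norm, and $f=\delta\cos(a\cdot x/\|a\|)$ gives $e^{-i\delta\cos(4a\cdot p)}$. The kick has weight $\delta$.

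## II. Tight-binding model of the time-space crystal

**Labeling.** If $D<2d$, add directions without hopping and keep one layer. We may thus assume $D\ge2d$.

The last $d$ components of $n$ form $\alpha$. Divide the other $D-d$ components among the $d$ axes, giving each axis between one and $\kappa+1$ of them. Define $m$ by Eq. (6), with $n_{1,0}=n_1$.

The map $n\mapsto(m,\alpha)$ is additive and onto $\mathbb Z^{2d}$. Its kernel $\mathcal K$ is generated by the vectors $Le_{j,u}-e_{j,u+1}$, and $\mathbb Z^D/\mathcal K$ is the helical lattice. For $D=2d$ the kernel is trivial. Every nonzero vector of $\mathcal K$ has a component of modulus at least $L$, because the lowest nonzero digit on an axis must be divisible by $L$.

Since $q$ divides $L$, the coefficients of $h$ are functions of $m$. A hopping vector $r$ is mapped to a pair $(a,b)$ with $\|a\|\le|r|L^\kappa$ and $\|b\|\le|r|$. As $L>|r|$, we have $a=0$ only if $r$ is purely temporal.

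**Terms with $a=0$.** Let $h_0$ collect the on-site energies and the purely temporal hops. By Eq. (S1), multiplication by the bounded real function

$$f_0=F[\epsilon]+\sum_{r:\,a=0}2\operatorname{Re}\big(F[c_r]\,e^{2\pi ib\cdot x}\big)$$

preserves $\mathcal W$ and acts on it as $h_0$. The kick $e^{-i\delta f_0}$ therefore implements $e^{-i\delta h_0}$. Its weight is bounded independently of $L$.

**Terms with $a\ne0$.** Put $\beta_\pm=\arg c_r\pm\arccos|c_r|$, with $\arg0=0$. Then $c_r=(e^{i\beta_+}+e^{i\beta_-})/2$. The hopping along $r$ is therefore $h_{r,+}+h_{r,-}$, where

$$h_{r,\pm}=\tfrac12\big(A_\pm+A_\pm^\dagger\big),\qquad A_\pm=\sum_ne^{i\beta_\pm(n)}|n+r\rangle\langle n| .$$

Fix one sign and drop it from the notation. By recursion along each line $m+\mathbb Za$, choose $\varphi(m)\in(-\pi,\pi]$ with

$$\varphi(m+a)-\varphi(m)=\beta(m)\pmod{2\pi}.$$

The symmetric matrix

$$B=\frac\pi2\left[\frac{ba^T+ab^T}{\|a\|^2}-\frac{(a\cdot b)\,aa^T}{\|a\|^4}\right]$$

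satisfies $Ba=\pi b/2$ and $\|B\|\le3\pi\|b\|/2$. Let

$$\chi(x)=\tfrac12x\cdot Bx+F[\varphi](x),\qquad G=e^{i\chi(x)} .$$

On the support of $w_{m+a,\alpha}$,

$$\chi(x)-\chi(x-4a)=2\pi b\cdot x-4\pi\,a\cdot b+\varphi(m+a)-\varphi(m).$$

Because $a\cdot b$ is an integer, Eq. (S1) gives

$$Ge^{-4ia\cdot p}G^\dagger\,w_{m,\alpha}=e^{i\beta(m)}w_{m+a,\alpha+b}.$$

This unitary operator permutes the packets up to phases and acts on $\mathcal W$ as $A$. Consequently

$$G\,e^{-i\delta\cos(4a\cdot p)}\,G^\dagger\tag{S3}$$

preserves $\mathcal W$ and acts on it as $e^{-i\delta h_{r,\pm}}$. It takes a time $2\pi+2\ln(4\|a\|)$. The weights of its three kicks are bounded independently of $L$.

**The period.** Apply $e^{-i\delta f_0}$ and then all the operations (S3), of which there are at most $2|S|$. Let $K$ be the total weight of the kicks. It is bounded in terms of $S$ and $d$.

Finish with one full oscillation in a trap of frequency $\omega_0=2\pi/(K+2\pi)\le1$. This stage acts as $(-1)^d$, lasts $K+2\pi$, and adds at most $2\pi$ to $\int\Lambda\,dt$. Hence $\int_0^T\Lambda\,dt\le T$, which is Eq. (2). Summing the durations gives Eq. (8).

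The construction of the drive used only that the coefficients are functions of $m$. It therefore also admits disorder and domain walls along the spatial indices.

**The Floquet Hamiltonian.** Denote the operators $h_0$ and $h_{r,\pm}$ on $\mathbb Z^D$ by $h_j$. Their sum is $h$, they have the periodicity of $h$, and they do not depend on $L$. The norm

$$\|A\|_*=\sum_{r\in\mathbb Z^D}e^{|r|}\sup_n|\langle n+r|A|n\rangle|$$

is submultiplicative and dominates the operator norm. Moreover $\sum_j\|h_j\|_*\le Q$.

Let $W=\prod_je^{-i\delta h_j}$ and $y=\delta Q\le1/4$. Expanding the exponentials gives

$$\|W-1\|_*\le\zeta:=e^y-1,\qquad\|W-1+i\delta h\|_*\le e^y-1-y\le y^2.\tag{S4}$$

Since $\zeta\le1.14y<0.29$, the power series for $h_F=(i/\delta)\ln W$ converges. It defines a Hermitian operator because $W$ is unitary. Furthermore,

$$\|\ln W-(W-1)\|_*\le\frac{\zeta^2}{2(1-\zeta)}\le y^2 .$$

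Together with Eq. (S4), this yields $\|h_F-h\|_*\le2Q^2\delta$. The finiteness of this norm implies exponential decay of the hopping.

An operator that commutes with translations by $\mathcal K$ descends to the helical lattice, with matrix elements $\sum_{\gamma\in\mathcal K}\langle n'+\gamma|A|n\rangle$. This map respects products, and the operator norm of the image is at most $\|A\|_*$. Thus $U(T)=\pm e^{-i\delta h_F}$ on $\mathcal W$, which proves Result 1.

**Hypercubic lattice.** Here $h$ is represented on $\mathcal W$ by the commuting terms

$$\sum_{j=1}^d2\cos(2\pi x_j)+\sum_{\mu=1}^{D-d}2\cos(4a_\mu\cdot p),\qquad\|a_\mu\|\le L^\kappa .$$

One kick implements the first sum. One use of Eq. (S2), with $e^\rho=4L^\kappa$ and $f=2\delta\sum_\mu\cos(a_\mu\cdot x/L^\kappa)$, implements the second. Hence $U(T)=\pm e^{-i\delta h}$ exactly, with $T\le2\kappa\ln L+C$.

**Finite pulses.** A kick may be replaced by the potential $f/\varepsilon$ acting for a time $\varepsilon$. This leaves $\int\Lambda\,dt$ unchanged. As $\varepsilon\to0$, the operator $\varepsilon p^2/2+f$ tends to $f$ on the common core of smooth compactly supported functions, so the evolution operators converge strongly [18]. On a finite block and over finitely many periods, short pulses therefore reproduce all amplitudes to any accuracy.

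## III. Proof of the speed limit

Let $z=(x,p)$, and let $\bar z(\psi)$ be its expectation value in a normalized state $\psi$. We need three estimates.

**Growth of the width.** Put $u^2=\sum_j\operatorname{Var}x_j$ and $v^2=\sum_j\operatorname{Var}p_j$. The Heisenberg equations give

$$\frac{du^2}{dt}=2\operatorname{Re}\sum_j\big\langle(x_j-\bar x_j)\psi\,\big|\,(p_j-\bar p_j)\psi\big\rangle,$$

$$\frac{dv^2}{dt}=-2\operatorname{Re}\sum_j\big\langle[\partial_jV(x)-\partial_jV(\bar x)]\psi\,\big|\,(p_j-\bar p_j)\psi\big\rangle .$$

The constant $\partial_jV(\bar x)$ may be subtracted because $(p_j-\bar p_j)\psi$ is orthogonal to $\psi$. Since $\|\nabla V(x)-\nabla V(\bar x)\|\le\Lambda\|x-\bar x\|$,

$$\Big|\frac{d\sigma^2}{dt}\Big|\le2(1+\Lambda)uv\le(1+\Lambda)\sigma^2 .$$

Forward or backward in time, the width therefore grows by at most the factor

$$\exp\Big[\tfrac12\int(1+\Lambda)\,dt\Big].\tag{S5}$$

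The same calculation without the kinetic term covers kicks.

**Overlapping states are close.** For normalized $\psi$ and $\phi$,

$$[\bar z(\psi)-\bar z(\phi)]\langle\phi|\psi\rangle=\big\langle(z-\bar z(\phi))\phi\,\big|\,\psi\big\rangle-\big\langle\phi\,\big|\,(z-\bar z(\psi))\psi\big\rangle .$$

By the Cauchy–Schwarz inequality, $|\langle\phi|\psi\rangle|\ge\eta$ implies

$$\|\bar z(\psi)-\bar z(\phi)\|\le\frac{\sigma(\psi)+\sigma(\phi)}{\eta} .\tag{S6}$$

**Orthogonal states need room.** This is a form of the mean-dispersion principle [14]. The operator $\|z-z_0\|^2$ has eigenvalues $\sum_{j=1}^d(2n_j+1)$ with integers $n_j\ge0$. For $E\ge1$, at most $E^d$ of them lie at or below $E$. The $i$th eigenvalue is therefore at least $i^{1/d}$.

The sum of the expectation values in $N$ orthonormal states $\psi_i$ is at least the sum of the $N$ lowest eigenvalues. Hence

$$\frac1N\sum_{i=1}^N\Big[\sigma(\psi_i)^2+\|\bar z(\psi_i)-z_0\|^2\Big]\ge\frac12N^{1/d}.\tag{S7}$$

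**Proof of Result 2.** By Eq. (2), $\frac12\int_0^\tau(1+\Lambda)\,dt\le\tau$. Write $U=U_2U_1$, cutting the evolution where this integral reaches half its value and splitting a kick if necessary.

By Eq. (S5), the orthonormal families $\psi_i=U_1w_i$ and $\phi_i=U_2^\dagger w_i'$ have widths at most $\sigma'=\sigma e^{\tau/2}$. Their overlaps are $\langle\phi_j|\psi_i\rangle=\langle w_j'|U|w_i\rangle$.

If $|\langle\phi_j|\psi_i\rangle|\ge\eta$, Eq. (S6) places both $\bar z(\psi_i)$ and $\bar z(\psi_j)$ within $2\sigma'/\eta$ of $\bar z(\phi_j)$. Linked centers are thus at most $4\sigma'/\eta$ apart, and all centers lie within $4\ell\sigma'/\eta$ of $z_0=\bar z(\psi_1)$. Equation (S7) gives

$$\frac12N^{1/d}\le\sigma'^2+\frac{16\ell^2\sigma'^2}{\eta^2}\le\frac{17\ell^2\sigma'^2}{\eta^2},\tag{S8}$$

which is Eq. (9).

**Derivation of Eqs. (10) and (11).** Suppose a drive performs a step on a block of side $L$. Its diagonal amplitudes, and those on all bonds of $h$, then have modulus at least $\eta=\delta h_{\min}/2$.

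In a connected periodic graph of finite range, graph distance and lattice distance are comparable. The block therefore contains a graph ball of radius $\ell\le L$ with $N\ge cL^D$ sites, where $c>0$ depends only on $h$. Equation (9) gives $\tau\ge(D/d-2)\ln L-C$.

For the upper bounds, use Sec. II, taking as circumference the smallest multiple of $q$ above $L+\max|r|$ when $D>2d$. Within the block, the helical and unfolded versions of $1-i\delta h$ then coincide. By Eq. (S4), every amplitude deviates from them by at most $\delta^2Q^2\le\delta h_{\min}/2$. The drive thus performs a step in one period.

Finally, consider a drive that realizes $h$ at a rate $J$ with $JT\le\delta$. A whole number of periods gives a time $\tau$ with $\delta/2\le J\tau\le\delta$. The lower bound applied to this step yields $J=O(1/\ln L)$ for $D>2d$.

**Static trap with a bounded driving force.** Let $V=x^2/2+V_1$ and $P=\int_0^\tau\sup_x\|\nabla V_1\|\,dt$. The harmonic terms cancel in $d\sigma^2/dt$, so the width grows by at most $P$. Equation (S8) then holds with $\sigma'=\sigma+P$. For $D>2d$ this forces $P$ to be of order at least $L^{D/2d-1}$.

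**Bounded total force.** Fix a drive obeying Eq. (2) with $P=\int_0^\tau\sup_x\|\nabla V\|\,dt<\infty$. Suppose that the packets recur, $w_i'=w_i$.

By Eqs. (S5) and (S6), the center of $Uw_i$ lies within $C_1=\sigma(1+e^\tau)/\eta$ of the center of $w_i$, and of every $w_j$ that it reaches with amplitude at least $\eta$. Ehrenfest's theorem gives

$$\|\bar x(Uw_i)-\bar x(w_i)-\tau\bar p(w_i)\|\le\tau P .$$

Hence $\|\bar p(w_i)\|\le P+C_1/\tau$ for all $i$, while all positions lie within $2C_1\ell$ of $x_0=\bar x(w_1)$.

The operator $\|x-x_0\|^2/\ell+\ell p^2$ has the same spectrum as $\|z\|^2$, and its expectation value in every packet is $O(\ell)$. The counting argument behind Eq. (S7) gives $N=O(\ell^d)$. At most $d$ directions can therefore be infinite.

## IV. Chern numbers

Write Eq. (12) as $\sum_{\mu=0}^Dy_\mu(k)\Gamma_\mu$ and put $u_\mu=1-\cos k_\mu\ge0$. Then

$$\|y(k)\|^2=1+\sum_{\mu\ne\mu'}u_\mu u_{\mu'}\ge1,$$

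so the model is gapped.

Consider the map $k\mapsto y/\|y\|$ from the Brillouin zone to the sphere $S^{2s}$. The point with $y_0=-1$ has the single preimage $k=0$, where the Jacobian is nonzero. The map therefore has degree $\pm1$.

We use the standard fact that the negative eigenspace of $\sum_\mu y_\mu\Gamma_\mu$ over $S^{2s}$ has $s$th Chern number $\pm1$, defined as the integral of its Chern character [19]. Pulling back gives $\nu_s=\pm1$. All lower Chern numbers vanish because $S^{2s}$ has no cohomology in degrees $2,\dots,2s-2$.

Rescale the model to the form (5), so that its spectrum avoids an interval $(-\Delta,\Delta)$. If $2Q^2\delta<\Delta$, the straight path from $h$ to $h_F$ remains gapped, so the two have equal Chern numbers. On a helical lattice the allowed quasimomenta sample these same $L$-independent bands, and the gap within $\mathcal W$ persists for every $L$.
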